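\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypUSC}{Hypotheses \textnormal{(USC)}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Pone}{\mathcal{P}_1(\R^d)}
\newcommand{\Czero}{C^0(\R^d,\R^d)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\dd}{\,\mathrm{d}}
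\DeclareMathOperator*{\Liminf}{Liminf}

\begin{document}

\title[Viability in the $1$-Wasserstein space by a Gr\"onwall estimate]{Viability in the $1$-Wasserstein space by a scalar Gr\"onwall estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the viability theorem of Bonnet-Weill, Dom\'inguez Corella and Frankowska for continuity inclusions in the $1$-Wasserstein space, with velocities that are measurable in time and upper semicontinuous in the measure. Their construction of almost viable curves by Zorn's lemma is replaced by a Gr\"onwall inequality for one real-valued function. The argument needs no additional hypothesis, and it works under a relaxed tangency condition which is also necessary. We then deduce their pointwise characterisation of viability for Lipschitz velocities, and extend it to continuous ones.
\end{abstract}

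\maketitle

\tableofcontents

\section{Introduction}

This article is concerned with \emph{viability}, that is, with deciding whether a set-valued dynamical system has trajectories which never leave a prescribed family of sets. The subject goes back to \cite{Nagumo} for differential equations and to \cite{BS} for inclusions. In Euclidean spaces, moving constraints and dynamics which are only measurable in time were treated in \cite{FP,FPR}, and later through Aumann integral means in \cite{CM}. For probability measures, a viability theorem for mean-field control systems was obtained in \cite{Averboukh}, while the \emph{continuity inclusions} of \cite{ContInc} were studied in \cite{ViabPp}, in $p$-Wasserstein spaces with $p>1$ and under Lipschitz assumptions. Recently, Bonnet-Weill, Dom\'inguez Corella and Frankowska \cite{BDF} dealt with the case $p=1$. Their main theorem allows the dynamics to be merely upper semicontinuous in the measure, and its proof is much longer than that of its Lipschitz counterpart. Our purpose is to show that the Gr\"onwall method used for Lipschitz dynamics can be made to prove this theorem too.

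\medskip

The data are a set-valued map $V:[0,T]\times\Pone\rightrightarrows\Czero$ of admissible velocities and a constraint map $\Qcal:[0,T]\rightrightarrows\Pone$. The latter is called \emph{viable} for the continuity inclusion
\begin{equation}\label{eq:CI}
\partial_t\mu(t)\in-\Div_x\Big(V(t,\mu(t))\,\mu(t)\Big)
\end{equation}
if, whenever $\tau\in[0,T]$ and $\mu_\tau\in\Qcal(\tau)$, some solution of \eqref{eq:CI} on $[\tau,T]$ starts at $\mu_\tau$ and satisfies $\mu(t)\in\Qcal(t)$ for every $t\in[\tau,T]$. Viability criteria compare the directions allowed by $\Qcal$ with those offered by $V$. For $0\le t<t+h\le T$, $\nu\in\Pone$, $\xi\in L^1(\nu):=L^1(\R^d,\R^d;\nu)$ and $r>0$, we accordingly set
\begin{equation}\label{eq:EA}
E_h(t,\nu,\xi):=\frac1h\,W_1\Big((\Id+h\xi)_\sharp\nu\,;\Qcal(t+h)\Big),
\qquad
\Acal_h(t,\nu,r):=\frac1h\int_t^{t+h}V\big(s,\B(\nu,r)\big)\dd s,
\end{equation}
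where $W_1(\cdot\,;\cdot)$ is the distance from a measure to a set and the integral is Aumann's. For $\nu\in\Qcal(t)$, the \emph{graphical derivative} of the constraints is
\[
D\Qcal(t|\nu):=\Big\{\xi\in L^1(\nu)~\text{ s.t. }~\liminf_{h\to0^+}E_h(t,\nu,\xi)=0\Big\}.
\]

\subsection*{Main contributions}

We prove both viability theorems of \cite{BDF}, without relying on any result of that paper. The upper semicontinuous case comes first, since the Lipschitz one is derived from it.

\subsubsection*{Viability in the upper semicontinuous case}

Let $V$ satisfy Hypotheses (USC) of Section \ref{sec:USC}, and let $\Qcal$ be left absolutely continuous with nonempty proximal images. Then \cite[Theorem 4.2]{BDF} states that $\Qcal$ is viable provided that
\begin{equation}\label{eq:Integral}
D\Qcal(t|\nu)\cap\Liminf_{h\to0^+}\Acal_h(t,\nu,r)\neq\emptyset
\end{equation}
for almost every $t$, all $\nu\in\Qcal(t)$ and all $r>0$. This is contained in Theorem \ref{thm:USC} below, which shows moreover that viability is equivalent to a relaxed form of \eqref{eq:Integral}.

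The proof in \cite{BDF} follows a scheme of \cite{FPR}. It builds almost viable curves by applying Zorn's lemma to curves equipped with countable families of time intervals (see \cite[Lemma 5.1]{Bothe} for another recent maximality argument of this kind). On the intervals which cover the exceptional times, these curves abandon the dynamics and are interpolated along optimal plans. Auxiliary curves are then needed to recover compactness, and a summation over the intervals to recover the continuity equation.

We do not construct almost viable curves at all. We take the set $\Scal_r$ of \emph{all} trajectories of the enlarged velocities $V(t,\B(\mu,3r))$ issued from $(\tau,\mu_\tau)$, regardless of the constraints, and consider
\[
g(t):=\inf_{\mu(\cdot)\in\Scal_r}\bigg\{W_1\big(\mu(t)\,;\Qcal(t)\big)+\int_\tau^tW_1\big(\mu(s)\,;\Qcal(s)\big)\dd s\bigg\}.
\]
If $\mu(t)$ lies within distance $r$ of some $\nu\in\Qcal(t)$, then the fields which the tangency condition provides at $\nu$ are themselves admissible for the enlarged dynamics near $\mu(t)$. The enlargement thus does the job of Lipschitz continuity in the measure, and gives a linear differential inequality for $g$ wherever $g<r$. The exceptional times can be ignored, because the increments of $g$ are bounded from above by those of an absolutely continuous function. Hence $g=0$, and a viable solution is obtained as $r\to0$. This last step is short because every curve in $\Scal_r$ is the image of $\mu_\tau$ under a flow.

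Several ingredients are borrowed. Estimating the distance between reachable sets and constraints by Gr\"onwall's lemma is the method used for Lipschitz dynamics in \cite{FPR,ViabPp} and \cite[Section 3]{BDF}; in that framework, left absolutely continuous constraints are handled in \cite[Theorem 4.12]{ViabPp} by means of a scalar viability theorem. Moving a measure with a field selected at its projection on the constraints is an idea taken from \cite[Section 4.1]{BDF}. The passage to the limit is the classical argument by Mazur's lemma \cite[Chapter 1]{AC}, and our relaxed condition is an analogue of the quasi-tangency of \cite{CNV}. What we add is the observation that the function $g$ makes the maximality argument, and the repairs that come with it, unnecessary.

\subsubsection*{Viability in the continuous and Lipschitz cases}

When $V$ is continuous in the measure, we show in Theorem \ref{thm:Cont} that viability is equivalent both to \eqref{eq:Integral} and to the condition
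\begin{equation}\label{eq:Pointwise}
D\Qcal(t|\nu)\cap V(t,\nu)\neq\emptyset
\end{equation}
for almost every $t$ and all $\nu\in\Qcal(t)$. This contains the Lipschitz result \cite[Theorem 3.1]{BDF}. It also gives the implication from \eqref{eq:Pointwise} to \eqref{eq:Integral}, which was left open in \cite[Remark 4.3]{BDF}.

\medskip

Section \ref{sec:Preli} fixes the terminology and gathers the elementary facts that we use. The main theorem is proved in Section \ref{sec:USC}, and its consequences for continuous velocities are drawn in Section \ref{sec:Cont}.

\section{Preliminaries}\label{sec:Preli}

In this section, $I=[\tau,T]$ is a compact interval. Measurability and negligible sets of times always refer to the Lebesgue measure.

\subsection{Function spaces and integration}

We give $\Czero$ the topology of locally uniform convergence, for which it is a separable Fr\'echet space. A map $v:I\to\Czero$ is measurable exactly when $t\mapsto v(t,x)$ is measurable for each $x$, and its time integrals are taken pointwise in $x$. For $c\ge0$, the set
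\[
\Kcal_c:=\Big\{w\in\Czero~\text{ s.t. }~|w(0)|\le c~\text{ and }~\Lip(w)\le c\Big\}
\]
is convex, and compact by the Ascoli--Arzel\`a theorem. Its elements satisfy $|w(x)|\le c(1+|x|)$. By dominated convergence, a convergent sequence of $\Kcal_c$ therefore converges in $L^1(\nu)$ for each probability measure $\nu$ with finite first moment, and also in the separable Hilbert space
\[
H:=L^2\big(\R^d,\R^d;e^{-|x|^2}\mathrm{d}x\big).
\]
The inclusion of $\Kcal_c$ in $H$ is thus a continuous injection of a compact space. Hence $\Kcal_c$ is compact in $H$, and the topologies of $H$ and $\Czero$ coincide on it.

We shall use the following variant of Gr\"onwall's lemma, in which $g$ need not be continuous.

\begin{lemma}[A one-sided Gr\"onwall lemma]\label{lem:Gronwall}
Let $\kappa,\lambda\in L^1(I,\R_+)$ and $r>0$. Suppose that $g:I\to\R_+$ vanishes at $\tau$ and has the following properties.
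\begin{itemize}
\item[$(i)$] $g(t)-g(s)\le\int_s^t\kappa(\theta)\dd\theta$ whenever $\tau\le s\le t\le T$.
\item[$(ii)$] $g'(t)\le\lambda(t)g(t)$ for almost every $t$ at which $g$ is differentiable and $g(t)<r$.
\end{itemize}
Then $g=0$ on $I$.
\end{lemma}

\begin{proof}
The function $f(t):=\int_\tau^t\kappa(\theta)\dd\theta-g(t)$ is nondecreasing and $f(\tau)=0$. By Lebesgue's theorem on monotone functions, it is differentiable almost everywhere, with $f'\ge0$ and $\int_\tau^tf'(\theta)\dd\theta\le f(t)$. Thus $g$ is bounded and measurable, $g'\le\kappa$ almost everywhere, and $g(t)\le\int_\tau^tg'(\theta)\dd\theta$. In particular, $g'\le\kappa g/r$ almost everywhere on $\{g\ge r\}$. Together with $(ii)$, this gives
\[
g(t)\le\int_\tau^t\Big(\lambda(\theta)+\frac{\kappa(\theta)}{r}\Big)g(\theta)\dd\theta
\]
for all $t\in I$, and the usual Gr\"onwall lemma applies.
\end{proof}

\subsection{The $1$-Wasserstein space}

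Let $\Pone$ be the set of Borel probability measures whose moment $\Mcal_1(\mu):=\int_{\R^d}|x|\dd\mu(x)$ is finite. It is a complete separable metric space for the distance $W_1(\mu,\nu)$, defined as the infimum of $\int|x-y|\dd\gamma(x,y)$ over the couplings $\gamma$ of $\mu$ and $\nu$, see \cite[Chapter 7]{AGS}. We write $\B(\nu,r)$ for its closed balls and $\phi_\sharp\mu$ for the image of $\mu$ under a map $\phi$. Taking images of couplings shows that
\begin{equation}\label{eq:Push}
W_1(\phi_\sharp\mu,\psi_\sharp\mu)\le\|\phi-\psi\|_{L^1(\mu)}
\qquad\text{and}\qquad
W_1(\phi_\sharp\mu,\phi_\sharp\nu)\le\Lip(\phi)\,W_1(\mu,\nu).
\end{equation}
In particular, the function $E_h(t,\nu,\cdot)$ of \eqref{eq:EA} is $1$-Lipschitz on $L^1(\nu)$. The moment $\Mcal_1=W_1(\cdot,\delta_0)$ is $1$-Lipschitz on $\Pone$, and so is the distance $W_1(\cdot\,;Q):=\inf_{\nu\in Q}W_1(\cdot,\nu)$ to a nonempty set $Q$. This set is \emph{proximal} if the infimum is always attained, and a minimiser is then called a \emph{projection}.

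\subsection{Set-valued analysis}

For $F:\Pone\rightrightarrows\Czero$ with nonempty images and $B\subseteq\Pone$, we write $F(B):=\bigcup_{\mu\in B}F(\mu)$. The map $F$ is \emph{upper semicontinuous} if, whenever $\mu_n\to\mu$ and $U$ is a neighbourhood of $0$ in $\Czero$, one has $F(\mu_n)\subseteq F(\mu)+U$ for large $n$. It is \emph{lower semicontinuous} if, whenever $\mu_n\to\mu$, each element of $F(\mu)$ is the limit of a sequence $w_n\in F(\mu_n)$.

A map $G:I\rightrightarrows\Czero$ is \emph{measurable} if $\{t\in I\text{ s.t. }G(t)\cap U\neq\emptyset\}$ is measurable for each open set $U$. If its images are also nonempty and closed, then it has a sequence of measurable selections whose values at each time $t$ are dense in $G(t)$, see \cite[Theorems 8.1.3 and 8.1.4]{AF}. The \emph{Aumann integral} of a set-valued map, measurable or not, is the set of integrals of its integrable selections. The \emph{lower limit} $\Liminf_{h\to0^+}A_h$ of sets $A_h\subseteq\Czero$ consists of the limits as $h\to0^+$ of families $\xi_h\in A_h$, and is closed.

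Finally, $\Qcal:[0,T]\rightrightarrows\Pone$ is \emph{left absolutely continuous} if to each ball $B\subseteq\Pone$ there corresponds a function $m_B\in L^1([0,T],\R_+)$ such that
\begin{equation}\label{eq:LAC}
W_1\big(\nu\,;\Qcal(t)\big)\le\int_s^tm_B(\theta)\dd\theta\qquad\text{for all }0\le s\le t\le T\text{ and }\nu\in\Qcal(s)\cap B.
\end{equation}

\subsection{Continuity equations and inclusions}

A \emph{solution} of \eqref{eq:CI} on $I$ is a continuous curve $\mu:I\to\Pone$ which satisfies
\begin{equation}\label{eq:CE}
\partial_t\mu(t)+\Div_x\big(v(t)\mu(t)\big)=0
\end{equation}
in the sense of distributions, for some measurable $v$ such that $v(t)\in V(t,\mu(t))$ almost everywhere and $\int_I\|v(t)\|_{L^1(\mu(t))}\dd t<+\infty$.

Given $m\in L^1(I,\R_+)$, we call \emph{$m$-field} a measurable map $v$ with $v(t)\in\Kcal_{m(t)}$ almost everywhere. Such a field has a unique flow, defined for $s\le t$ by
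\[
\Phi^v_{s,t}(x)=x+\int_s^tv\big(\theta,\Phi^v_{s,\theta}(x)\big)\dd\theta.
\]
For $\nu\in\Pone$, the curve $t\mapsto(\Phi^v_{s,t})_\sharp\nu$ is absolutely continuous in $\Pone$, and it is the only continuous curve in $\Pone$ which solves \eqref{eq:CE} and equals $\nu$ at time $s$, see \cite[Section 8.1]{AGS}. The next facts are standard, and \eqref{eq:Euler} is a form of \cite[Lemma 2.14]{BDF}.

\begin{lemma}[Estimates and compactness for flows]\label{lem:Flow}
Let $m\in L^1(I,\R_+)$ and $\nu\in\Pone$.
\begin{itemize}
\item[$(a)$] If $v$ is an $m$-field on $[s,t]\subseteq I$ and $\ell:=\int_s^tm(\theta)\dd\theta$, then
\begin{gather}
\Lip(\Phi^v_{s,t})\le e^\ell,\qquad|\Phi^v_{s,t}(x)-x|\le(e^\ell-1)(1+|x|)\quad\text{for all }x\in\R^d,\label{eq:Flow}\\
W_1\Big((\Phi^v_{s,t})_\sharp\nu\,,\big(\Id+{\textstyle\int_s^tv(\theta)\dd\theta}\big)_\sharp\nu\Big)\le\ell\,(e^\ell-1)\big(1+\Mcal_1(\nu)\big).\label{eq:Euler}
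\end{gather}
\item[$(b)$] Every sequence $\{v_n\}$ of $m$-fields on $I$ has a subsequence along which $\Phi^{v_n}_{\tau,t}(x)$ converges to some $\Phi_t(x)$, locally uniformly in $(t,x)\in I\times\R^d$, and $(\Phi^{v_n}_{\tau,t})_\sharp\nu\to(\Phi_t)_\sharp\nu$ in $\Pone$ for all $t\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
Gr\"onwall's lemma, applied to $|\Phi^v_{s,t}(x)-\Phi^v_{s,t}(y)|$ and to $1+|x|+|\Phi^v_{s,t}(x)-x|$, gives \eqref{eq:Flow}. Then
\[
\bigg|\Phi^v_{s,t}(x)-x-\int_s^tv(\theta,x)\dd\theta\bigg|\le\int_s^tm(\theta)\,|\Phi^v_{s,\theta}(x)-x|\dd\theta\le\ell\,(e^\ell-1)(1+|x|),
\]
and \eqref{eq:Euler} follows from \eqref{eq:Push}. For $(b)$, let $c:=\exp\|m\|_{L^1}$. By \eqref{eq:Flow}, the maps $\Phi^{v_n}_{\tau,t}$ belong to $\Kcal_c$ and $|\partial_t\Phi^{v_n}_{\tau,t}(x)|\le c\,m(t)(1+|x|)$ for almost every $t$. The Ascoli--Arzel\`a theorem provides the subsequence. For each $t$ the convergence also holds in $L^1(\nu)$, and we conclude by \eqref{eq:Push}.
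\end{proof}

\section{Viability in the upper semicontinuous case}\label{sec:USC}

Our assumptions on the velocities are those of \cite[Section 4]{BDF}.

\begin{hypUSC}\hfill
\begin{itemize}
\item[$(i)$] Each set $V(t,\mu)$ is nonempty, closed and convex, and $V(\cdot,\mu)$ is measurable for all $\mu\in\Pone$.
\item[$(ii)$] For some $M\in L^1([0,T],\R_+)$ and almost every $t\in[0,T]$, the bounds
\[
|v(x)|\le M(t)\Big(1+|x|+\Mcal_1(\mu)\Big)\qquad\text{and}\qquad\Lip(v)\le M(t)
\]
hold for all $\mu\in\Pone$, $v\in V(t,\mu)$ and $x\in\R^d$.
\item[$(iii)$] For almost every $t\in[0,T]$, the map $V(t,\cdot)$ is upper semicontinuous.
\end{itemize}
\end{hypUSC}

Increasing $M$ if necessary, we suppose that $M\ge1$. By $(ii)$, each measurable selection of $V(\cdot,\B(\nu,r))$ is a $(1+r+\Mcal_1(\nu))M$-field, and is therefore integrable. It also follows that if $t<T$ is a Lebesgue point of $M$, there is a constant $c=c(t,\nu,r)$ such that
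\begin{equation}\label{eq:Averages}
\Acal_h(t,\nu,r)\subseteq\Kcal_c\qquad\text{for all }h\in(0,T-t].
\end{equation}

\begin{theorem}[Viability for upper semicontinuous velocities]\label{thm:USC}
Assume Hypotheses \textnormal{(USC)}, and let $\Qcal:[0,T]\rightrightarrows\Pone$ be a left absolutely continuous map whose images are nonempty and proximal. Consider the following statements.
\begin{itemize}
\item[$(a)$] For almost every $t\in[0,T)$, all $\nu\in\Qcal(t)$ and all $r>0$,
\[
D\Qcal(t|\nu)\cap\Liminf_{h\to0^+}\frac1h\int_t^{t+h}V\big(s,\B(\nu,r)\big)\dd s\neq\emptyset.
\]
\item[$(b)$] For almost every $t\in[0,T)$, all $\nu\in\Qcal(t)$ and all $r>0$,
\begin{equation}\label{eq:Relaxed}
\liminf_{h\to0^+}~\inf_{\xi\in\Acal_h(t,\nu,r)}E_h(t,\nu,\xi)=0.
\end{equation}
\item[$(c)$] The map $\Qcal$ is viable for \eqref{eq:CI}.
\end{itemize}
Then $(a)\Rightarrow(b)$ and $(b)\Leftrightarrow(c)$.
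\end{theorem}

The implication $(a)\Rightarrow(c)$ is \cite[Theorem 4.2]{BDF}. In Section \ref{sec:Enlarged} we record three properties of the enlarged dynamics, none of which involves a tangency condition. The theorem is proved in Section \ref{sec:Proof}.

\subsection{Trajectories of the enlarged dynamics}\label{sec:Enlarged}

Let $V$ and $\Qcal$ be as in the theorem. We fix $\tau\in[0,T)$ and $\mu_\tau\in\Qcal(\tau)$, and set
\[
R:=\big(1+\Mcal_1(\mu_\tau)\big)\exp\big(2\|M\|_{L^1}\big)\qquad\text{and}\qquad m:=(1+R)M.
\]

\begin{definition}[$r$-solutions]
Let $r\in(0,\frac13]$ and $t\in[\tau,T]$. A curve $\mu:[\tau,t]\to\Pone$ is an \emph{$r$-solution} if it has the form $\mu(s)=(\Phi^v_{\tau,s})_\sharp\mu_\tau$, where $v$ is an $m$-field such that
\[
v(s)\in V\big(s,\B(\mu(s),3r)\big)\qquad\text{for almost every }s\in[\tau,t].
\]
The set of $r$-solutions defined on the whole of $[\tau,T]$ is denoted by $\Scal_r$.
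\end{definition}

Since $3r\le1$, Hypothesis (USC)-$(ii)$ and \eqref{eq:Push} show that an $r$-solution satisfies
\[
W_1\big(\mu(s_1),\mu(s_2)\big)\le\int_{s_1}^{s_2}\|v(s)\|_{L^1(\mu(s))}\dd s\le2\int_{s_1}^{s_2}M(s)\Big(1+\Mcal_1(\mu(s))\Big)\dd s
\]
for $s_1\le s_2$. As $\Mcal_1$ is $1$-Lipschitz, Gr\"onwall's lemma then yields
\begin{equation}\label{eq:Apriori}
1+\Mcal_1(\mu(s))\le R\qquad\text{and}\qquad W_1\big(\mu(s_1),\mu(s_2)\big)\le2\int_{s_1}^{s_2}m(s)\dd s.
\end{equation}
Given $r$, we choose $\delta_r>0$ so that $R\big(\exp\big(\int_Jm(s)\dd s\big)-1\big)\le r$ for every interval $J\subseteq[\tau,T]$ of length at most $\delta_r$.

\begin{lemma}[Continuation by the velocities of a nearby measure]\label{lem:Continuation}
Let $\mu(\cdot)$ be an $r$-solution on $[\tau,t]$, let $\nu\in\B(\mu(t),r)$ and $0<h\le\min\{\delta_r,T-t\}$, and let $w$ be a measurable selection of $V(\cdot,\B(\nu,r))$ on $[t,t+h]$. Then $w$ is an $m$-field, and the formula
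\[
\mu(s):=(\Phi^w_{t,s})_\sharp\mu(t),\qquad s\in[t,t+h],
\]
extends $\mu(\cdot)$ to an $r$-solution on $[\tau,t+h]$. Moreover, every $r$-solution extends to an element of $\Scal_r$, and $\Scal_r\neq\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{eq:Apriori}, the measures in $\B(\nu,r)$ have moment at most $R-1+2r\le R$, so $w$ is an $m$-field. For $s\in[t,t+h]$, we get $W_1(\mu(s),\mu(t))\le r$ from \eqref{eq:Push}, \eqref{eq:Flow} and the choice of $\delta_r$. Hence $\B(\nu,r)\subseteq\B(\mu(s),3r)$, which proves the first claim. It can always be applied with $\nu=\mu(t)$ and a measurable selection $w$ of $V(\cdot,\nu)$. Since $\delta_r$ is fixed, finitely many such extensions reach $T$. This applies in particular to the trivial $r$-solution on $[\tau,\tau]$.
\end{proof}

For a curve $\mu:[\tau,T]\to\Pone$, we write $\rho_\mu(t):=W_1(\mu(t)\,;\Qcal(t))$.

\begin{lemma}[Growth of the distance to the constraints]\label{lem:Distance}
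There is a function $k\in L^1([\tau,T],\R_+)$, independent of $r$, such that every $\mu(\cdot)\in\Scal_r$ satisfies
\begin{equation}\label{eq:Distance}
\rho_\mu(t)-\rho_\mu(s)\le\int_s^tk(\theta)\dd\theta\qquad\text{for all }\tau\le s\le t\le T.
\end{equation}
In particular, $\rho_\mu$ is measurable and bounded by $\|k\|_{L^1}$.
\end{lemma}

\begin{proof}
The number $C:=\sup_{s\in[\tau,T]}W_1(\mu_\tau\,;\Qcal(s))$ is finite by \eqref{eq:LAC}. Let $\nu$ be a projection of $\mu(s)$ on $\Qcal(s)$. The moment bound in \eqref{eq:Apriori} gives $W_1(\mu_\tau,\mu(s))\le2R$, so $W_1(\mu(s),\nu)\le2R+C$ and $\nu$ lies in $B:=\B(\mu_\tau,4R+C)$. Since
\[
\rho_\mu(t)\le W_1\big(\mu(t),\mu(s)\big)+\rho_\mu(s)+W_1\big(\nu\,;\Qcal(t)\big),
\]
estimates \eqref{eq:Apriori} and \eqref{eq:LAC} give \eqref{eq:Distance} with $k:=2m+m_B$. Thus $\rho_\mu$ differs from a primitive of $k$ by a monotone function, and the last claim follows as $\rho_\mu(\tau)=0$.
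\end{proof}

\begin{lemma}[Limits of $r$-solutions]\label{lem:Closure}
Let $\mu_n(\cdot)\in\Scal_{r_n}$ with $r_n\to0$. Then a subsequence converges at every time to a solution of \eqref{eq:CI} on $[\tau,T]$ starting at $\mu_\tau$.
\end{lemma}

\begin{proof}
Let $v_n$ be the $m$-field of $\mu_n(\cdot)$. We pass to the subsequence given by Lemma \ref{lem:Flow}-$(b)$, so that $\Phi^{v_n}_{\tau,t}\to\Phi_t$ and $\mu_n(t)\to\mu(t):=(\Phi_t)_\sharp\mu_\tau$ for all $t$. The maps $v_n/m$ take values in $\Kcal_1$, so they are bounded in the Hilbert space $L^2([\tau,T],H)$ and have a weakly convergent subsequence. By Mazur's lemma, there are finite convex combinations $u_n$ of $\{v_j\}_{j\ge n}$ such that $u_n/m$ is within $2^{-n}$ of the weak limit in norm. For almost every $t$, the sequence $u_n(t)\in\Kcal_{m(t)}$ then converges in $H$, hence in $\Czero$. Its limit $v(t)$ defines an $m$-field.

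We first check that $\Phi$ is the flow of $v$. Since $\Lip(v_n(s))\le m(s)$ and the flows converge uniformly in time at each $x$, we have
\[
\Phi_t(x)-x=\lim_{n\to+\infty}\int_\tau^tv_n\big(s,\Phi^{v_n}_{\tau,s}(x)\big)\dd s=\lim_{n\to+\infty}\int_\tau^tv_n\big(s,\Phi_s(x)\big)\dd s.
\]
The last integral is linear in $v_n$, so its limit is unchanged if $v_n$ is replaced by $u_n$. By dominated convergence, this limit is $\int_\tau^tv(s,\Phi_s(x))\dd s$. Therefore $\Phi_t=\Phi^v_{\tau,t}$, and $\mu(\cdot)$ solves \eqref{eq:CE}. The integrability of $t\mapsto\|v(t)\|_{L^1(\mu(t))}$ follows from \eqref{eq:Apriori}.

Now fix $t$ outside a negligible set, so that $V(t,\cdot)$ is upper semicontinuous, $u_n(t)\to v(t)$, and for each $n$ there is $\nu_n\in\B(\mu_n(t),3r_n)$ with $v_n(t)\in V(t,\nu_n)$. Then $\nu_n\to\mu(t)$. If $U$ is a convex neighbourhood of $0$, the convex set $V(t,\mu(t))+U$ contains $v_n(t)$ for all large $n$, and so it contains $u_n(t)$ for all large $n$. As $U$ is arbitrary and $V(t,\mu(t))$ is closed, we obtain $v(t)\in V(t,\mu(t))$.
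\end{proof}

\subsection{Proof of Theorem \ref{thm:USC}}\label{sec:Proof}

\subsubsection*{Proof of $(a)\Rightarrow(b)$}
Let $t$ be a Lebesgue point of $M$ at which $(a)$ holds. Given $\nu\in\Qcal(t)$ and $r>0$, there are $\xi_h\in\Acal_h(t,\nu,r)$ converging in $\Czero$ to some $\xi\in D\Qcal(t|\nu)$. By \eqref{eq:Averages} they also converge in $L^1(\nu)$, and \eqref{eq:Relaxed} follows from $E_h(t,\nu,\xi_h)\le E_h(t,\nu,\xi)+\|\xi_h-\xi\|_{L^1(\nu)}$. \hfill$\square$

\subsubsection*{Proof of $(b)\Rightarrow(c)$}
The initial time $T$ being trivial, we fix $\tau\in[0,T)$ and $\mu_\tau\in\Qcal(\tau)$, and keep the notation of Section \ref{sec:Enlarged}. In Steps 1 and 2, we verify the two assumptions of Lemma \ref{lem:Gronwall} for a value function attached to a fixed $r\in(0,\frac13]$. In Step 3, we let $r$ tend to zero.

\medskip

\noindent\textbf{Step 1.} (The value function). For $t\in[\tau,T]$, define
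\begin{equation}\label{eq:Value}
J_\mu(t):=\rho_\mu(t)+\int_\tau^t\rho_\mu(s)\dd s\qquad\text{and}\qquad g(t):=\inf_{\mu(\cdot)\in\Scal_r}J_\mu(t).
\end{equation}
The function $g$ is finite and nonnegative, and $g(\tau)=0$. Set $\kappa:=k+\|k\|_{L^1}$. By Lemma \ref{lem:Distance}, we have $J_\mu(t)\le J_\mu(s)+\int_s^t\kappa(\theta)\dd\theta$ for all $s\le t$ and $\mu(\cdot)\in\Scal_r$. Taking infima shows that $g$ satisfies assumption $(i)$ of Lemma \ref{lem:Gronwall}.

\medskip

\noindent\textbf{Step 2.} (The differential inequality). Let $t\in(\tau,T)$ be a Lebesgue point of $M$ at which $(b)$ holds, $g$ is differentiable and $g(t)<r$. We claim that
\begin{equation}\label{eq:DiffIneq}
g'(t)\le\big(1+m(t)\big)g(t).
\end{equation}
Choose $\mu_n(\cdot)\in\Scal_r$ with $J_{\mu_n}(t)\to g(t)$. By Lemma \ref{lem:Flow}-$(b)$, we may assume that $\mu_n(t)$ converges to some $\bar\mu\in\Pone$. Let $\nu$ be a projection of $\bar\mu$ on $\Qcal(t)$. Then $\rho_{\mu_n}(t)$ and $W_1(\mu_n(t),\nu)$ both converge to $a:=W_1(\bar\mu,\nu)$. Since $\rho_{\mu_n}(t)\le J_{\mu_n}(t)$, we have
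\[
a\le g(t)<r,
\]
and thus $\nu\in\B(\mu_n(t),r)$ for large $n$.

Let $0<h\le\min\{\delta_r,T-t\}$ and $\ell_h:=\int_t^{t+h}m(s)\dd s$. Take any $\xi\in\Acal_h(t,\nu,r)$, and write $h\xi=\int_t^{t+h}w(s)\dd s$ with $w$ a measurable selection of $V(\cdot,\B(\nu,r))$. For large $n$, Lemma \ref{lem:Continuation} shows that $w$ is an $m$-field and provides a curve $\tilde\mu_n(\cdot)\in\Scal_r$ such that
\[
\tilde\mu_n=\mu_n~\text{ on }[\tau,t]\qquad\text{and}\qquad\tilde\mu_n(t+h)=(\Phi^w_{t,t+h})_\sharp\mu_n(t).
\]
This curve competes in the definition of $g(t+h)$, so that
\begin{equation}\label{eq:Competitor}
g(t+h)\le J_{\mu_n}(t)-\rho_{\mu_n}(t)+\rho_{\tilde\mu_n}(t+h)+\int_t^{t+h}\rho_{\tilde\mu_n}(s)\dd s.
\end{equation}
To bound $\rho_{\tilde\mu_n}(t+h)$, we use the triangle inequality through $(\Phi^w_{t,t+h})_\sharp\nu$ and $(\Id+h\xi)_\sharp\nu$, along with \eqref{eq:Push} and Lemma \ref{lem:Flow}-$(a)$. To bound the integral, we use \eqref{eq:Distance}. This gives
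\begin{align*}
\rho_{\tilde\mu_n}(t+h)&\le e^{\ell_h}W_1(\mu_n(t),\nu)+\ell_h(e^{\ell_h}-1)\big(1+\Mcal_1(\nu)\big)+hE_h(t,\nu,\xi),\\
\int_t^{t+h}\rho_{\tilde\mu_n}(s)\dd s&\le h\rho_{\mu_n}(t)+h\int_t^{t+h}k(s)\dd s.
\end{align*}
We insert both bounds in \eqref{eq:Competitor}, let $n\to+\infty$ and then take the infimum over $\xi$, to obtain
\begin{align*}
\frac{g(t+h)-g(t)}{h}\le{}&\bigg(1+\frac{e^{\ell_h}-1}{h}\bigg)a+\inf_{\xi\in\Acal_h(t,\nu,r)}E_h(t,\nu,\xi)\\
&+\frac{\ell_h}{h}(e^{\ell_h}-1)\big(1+\Mcal_1(\nu)\big)+\int_t^{t+h}k(s)\dd s.
\end{align*}
As $h\to0^+$ we have $\ell_h/h\to m(t)$, so the first term on the right tends to $(1+m(t))a$ and the last two tend to zero. The infimum has lower limit zero by \eqref{eq:Relaxed}. Since $a\le g(t)$, this proves \eqref{eq:DiffIneq}.

\medskip

\noindent\textbf{Step 3.} (A viable solution). By Lemma \ref{lem:Gronwall}, we have $g(T)=0$ whatever the value of $r\in(0,\frac13]$. For each $n\ge3$, we may therefore pick $\mu_n(\cdot)\in\Scal_{1/n}$ with $\int_\tau^T\rho_{\mu_n}(s)\dd s\le1/n$. By Lemma \ref{lem:Closure}, a subsequence converges at every time to a solution $\mu(\cdot)$ of \eqref{eq:CI} starting at $\mu_\tau$. Along it, $\rho_{\mu_n}\to\rho_\mu$ pointwise. Hence $\rho_\mu$ satisfies \eqref{eq:Distance}, and it vanishes almost everywhere by Fatou's lemma. Given $t\in(\tau,T]$, we let $s$ increase to $t$ in \eqref{eq:Distance} along zeros of $\rho_\mu$, and find that $\rho_\mu(t)=0$. As $\Qcal(t)$ is proximal, this means that $\mu(t)\in\Qcal(t)$. \hfill$\square$

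\medskip

The proof of \cite[Theorem 4.2]{BDF} is now complete. It remains to see that $(b)$ is necessary.

\subsubsection*{Proof of $(c)\Rightarrow(b)$}
Let $t<T$ be a Lebesgue point of $M$ and $\nu\in\Qcal(t)$. Take a viable solution $\mu(\cdot)$ with $\mu(t)=\nu$, let $v$ be its velocity, and set $\xi_h:=\frac1h\int_t^{t+h}v(s)\dd s$. The continuous curve $\mu(\cdot)$ has bounded moments, so $v$ is a $cM$-field for some constant $c$. Hence $(\Phi^v_{t,t+h})_\sharp\nu=\mu(t+h)\in\Qcal(t+h)$. By \eqref{eq:Euler} and the continuity of $\mu(\cdot)$ at $t$, we get for each $r>0$ that
\begin{equation}\label{eq:Necessary}
E_h(t,\nu,\xi_h)=O(h)\qquad\text{and}\qquad\xi_h\in\Acal_h(t,\nu,r)~\text{ for all small }h>0.
\end{equation}
This implies \eqref{eq:Relaxed}. \hfill$\square$

\begin{remark}[Concerning the value function]
The integral in \eqref{eq:Value} is what produces a single curve close to the constraints over the whole interval. Without it, the identity $g=0$ would only give a different curve for each time. Note also that the infimum need not be attained, since Step 2 only uses a cluster point of the measures $\mu_n(t)$. This is why we never need $V(t,\B(\mu,3r))$ to be closed, convex or measurable in $t$.
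\end{remark}

\section{Viability in the continuous and Lipschitz cases}\label{sec:Cont}

When the velocities are continuous in the measure, the time averages can be removed from the viability condition.

\begin{theorem}[Viability for continuous velocities]\label{thm:Cont}
Let $V$ and $\Qcal$ be as in Theorem \ref{thm:USC}, and suppose in addition that $V(t,\cdot)$ is lower semicontinuous for almost every $t\in[0,T]$. Then each of the statements $(a)$, $(b)$ and $(c)$ of that theorem is equivalent to the following one.
\begin{itemize}
\item[$(d)$] For almost every $t\in[0,T)$ and all $\nu\in\Qcal(t)$, one has $D\Qcal(t|\nu)\cap V(t,\nu)\neq\emptyset$.
\end{itemize}
\end{theorem}

\begin{remark}[The Lipschitz case]
In \cite[Theorem 3.1]{BDF}, the equivalence of $(c)$ and $(d)$ is proved for constraints which are both left and right absolutely continuous, with (USC)-$(iii)$ replaced by the following assumption. There is $L\in L^1([0,T],\R_+)$ such that, for almost every $t$ and all $\mu,\nu\in\Pone$, each element of $V(t,\mu)$ is within uniform distance $L(t)W_1(\mu,\nu)$ of an element of $V(t,\nu)$. This makes $V(t,\cdot)$ upper and lower semicontinuous, so that result is a special case of Theorem \ref{thm:Cont}.
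\end{remark}

The proof rests on a differentiation lemma in which the exceptional set of times does not depend on the measure. It plays the role of the results on the infinitesimal behaviour of reachable sets in \cite{FPR} and \cite[Section 3]{ViabPp}.

\begin{lemma}[Lebesgue points of the velocities]\label{lem:Lebesgue}
Under the assumptions of Theorem \ref{thm:Cont}, almost every $t\in[0,T)$ has the following properties for all $\nu\in\Pone$.
\begin{itemize}
\item[$(i)$] $V(t,\nu)\subseteq\Liminf_{h\to0^+}\Acal_h(t,\nu,r)$ for each $r>0$.
\item[$(ii)$] Let $h_i\to0^+$ and $\xi_i\to\xi$ in $\Czero$. If for each $r>0$ one has $\xi_i\in\Acal_{h_i}(t,\nu,r)$ for large $i$, then $\xi\in V(t,\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a dense sequence $\{\nu_j\}$ in $\Pone$, a countable base $\Ocal$ of bounded nonempty open subsets of $\Pone$, and a countable dense set $P\subseteq H$. For each $j$, let $\{v_{j,n}\}_{n\in\N}$ be measurable selections of $V(\cdot,\nu_j)$ whose values are dense in its images. For almost every $s$ and every $O\in\Ocal$, the set $V(s,O)$ lies in $\Kcal_{cM(s)}$, with $c$ depending only on $O$. By lower semicontinuity, the elements $v_{j,n}(s)$ with $\nu_j\in O$ are dense in it. Consequently, the countably many functions
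\[
\sigma_{O,p}(s):=\sup_{w\in V(s,O)}\langle p,w\rangle_H,\qquad O\in\Ocal,~p\in P,
\]
are measurable and integrable. Let $t$ be a time at which (USC)-$(ii)$ and both semicontinuity assumptions hold, and which is a Lebesgue point of $M$, of every $\sigma_{O,p}$, and of every $v_{j,n}(\cdot,x)$ with $x\in\mathbb{Q}^d$. Almost every time is of this kind.

To prove $(i)$, choose $O\in\Ocal$ with $\nu\in O\subseteq\B(\nu,r)$. If $\nu_j\in O$, the averages of $v_{j,n}$ over $[t,t+h]$ belong to $\Acal_h(t,\nu,r)$. They converge to $v_{j,n}(t)$ on $\mathbb{Q}^d$, hence in $\Czero$ by \eqref{eq:Averages}. The lower limit is closed, so it contains $V(t,O)$, and in particular $V(t,\nu)$.

To prove $(ii)$, let $O\in\Ocal$ contain $\nu$, and choose $r>0$ with $\B(\nu,r)\subseteq O$. By \eqref{eq:Averages} we have $\xi_i\to\xi$ in $H$, and Fubini's theorem gives
\[
\langle p,\xi\rangle_H\le\lim_{i\to+\infty}\frac1{h_i}\int_t^{t+h_i}\sigma_{O,p}(s)\dd s=\sigma_{O,p}(t)
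\]
for all $p\in P$. We now let $O$ shrink to $\nu$. Since $V(t,\cdot)$ is upper semicontinuous and $\langle p,\cdot\rangle_H$ is uniformly continuous on each $\Kcal_c$, we obtain $\langle p,\xi\rangle_H\le\sup_{w\in V(t,\nu)}\langle p,w\rangle_H$. The set $V(t,\nu)$ is convex and compact in $H$, and $P$ is dense, so $\xi\in V(t,\nu)$ by the separation theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cont}]
Lemma \ref{lem:Lebesgue}-$(i)$ gives $(d)\Rightarrow(a)$, and Theorem \ref{thm:USC} gives $(a)\Rightarrow(b)\Rightarrow(c)$. Assume $(c)$, let $t<T$ be a Lebesgue point of $M$ at which Lemma \ref{lem:Lebesgue} applies, and let $\nu\in\Qcal(t)$. Take the family $\{\xi_h\}$ from \eqref{eq:Necessary}. By \eqref{eq:Averages}, there is a sequence $h_i\to0^+$ along which it converges to some $\xi$, in $\Czero$ and in $L^1(\nu)$. Then $\xi\in V(t,\nu)$ by Lemma \ref{lem:Lebesgue}-$(ii)$, while
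\[
E_{h_i}(t,\nu,\xi)\le E_{h_i}(t,\nu,\xi_{h_i})+\|\xi_{h_i}-\xi\|_{L^1(\nu)}\underset{i\to+\infty}{\longrightarrow}0.
\]
Thus $\xi\in D\Qcal(t|\nu)$, and $(d)$ holds.
\end{proof}

\end{document}
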